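\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,a4}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{defi}{Definition}
\newtheorem{lem}{Lemma}
\newcommand{\Pf}{\noindent{\bf Proof: }}
\newcommand{\qed}{\hfill$\square$\medskip}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RS}{\R^2_S}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\YY}{\mathcal{Y}_0}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Ob}{\mathcal{O}}
\newcommand{\Cl}{\mathcal{C}}
\newcommand{\La}{\Lambda}
\newcommand{\la}{\lambda}
\newcommand{\si}{\sigma}
\newcommand{\de}{\delta}
\newcommand{\ep}{\epsilon}
\newcommand{\ph}{\varphi}
\newcommand{\ah}{\vec a}
\newcommand{\bU}{\bar U}
\newcommand{\tu}{\tilde u}

\begin{document}

\begin{center}
{\bf\Large Translation-invariance of two-dimensional Gibbsian
particle systems with measurable interaction}
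\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The known results on the conservation of translational symmetry in planar
Gibbsian particle systems require the interaction to be approximable by a smooth
one. We show that decay at infinity is enough. If a translation-invariant pair
potential admits a Ruelle bound and is $O(|x|^{-4})$ at infinity, then all its
Gibbs measures are translation-invariant. The potential and its hard core only
have to be measurable, and the particles may carry arbitrary spins. The exponent
is optimal: for every $\gamma<4$ there is a potential of order $|x|^{-\gamma}$
whose translational symmetry is broken. Our general theorem also covers slowly
decaying smooth tails and continuous internal symmetries.
\end{abstract}

\section{Introduction}

The equilibrium states of a system of interacting particles are modelled by Gibbs
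measures, and a basic question is whether they inherit the symmetries of the
interaction. Since the work of N.~D.~Mermin and H.~Wagner \cite{MW,M}, continuous
internal symmetries and translations are expected to be conserved in two
dimensions, provided the interaction decays fast enough. The usual proof deforms
a configuration slowly and estimates the cost by a Taylor expansion of the
energy. It therefore needs some regularity of the interaction as well as decay.
We show that for point particles the regularity is unnecessary, and we determine
the critical power of decay.

For smooth potentials the conservation of translational symmetry is due to
J.~Fr\"ohlich and C.-E.~Pfister \cite{FP1,FP2}, see also H.-O.~Georgii \cite{Ge}.
D.~Ioffe, S.~Shlosman and Y.~Velenik \cite{ISV} treated non-smooth lattice
interactions by splitting off a small part and representing it by a bond process.
T.~Richthammer carried this idea over to point particles \cite{Ri1} and combined
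it with a configuration dependent deformation, which allowed him to handle hard
discs \cite{Ri2} and particles with spins \cite{Ri3}. The deformation was
developed further by P.~Mi{\l}o\'s and R.~Peled \cite{MP} for random surfaces, and
by Richthammer \cite{Ri4} and M.~Fiedler and Richthammer \cite{FR} for lower
bounds on particle displacements. For lattice $O(n)$ models, a result of
M.~Gagnebin, Mi{\l}o\'s and Peled on measurable potentials satisfying
integrability assumptions is announced in \cite[Section~2.6]{PS}.

To our knowledge, the largest classes of potentials treated so far in the
continuum are the smoothly approximable ones of \cite[Theorem~2]{Ri3} and
\cite{FR}. Such a potential must be close to a smooth majorant, and a
neighbourhood of its hard core must have little more volume than the core itself.
Both requirements are topological, and at high activity a measurable potential
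need not satisfy them, even if it has finite range. In addition, the rough part of
the potential must have a finite second moment, which excludes the decay
$|x|^{-4}$. Theorem~\ref{thmeas} removes these restrictions, and
Theorem~\ref{thsharp} shows that no smaller exponent will do.

Our proof does not deform configurations. We move the particles by small
independent random amounts and bound the Fisher information of the noisy
configuration with respect to slowly varying translations. This quantity can be
expressed through two configurations that are conditionally independent given the
noisy one. Since translations act continuously on $L^1$, for weak noise the two
copies can be exchanged on small clusters, and this gives the bound. Several
ingredients are borrowed. The bond process, the rigid motion of its clusters and
the counting of paths by Ruelle bounds come from \cite{ISV,Ri3}. The exchange of
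two copies is the cluster swapping of J.~van den Berg \cite{vdB} and S.~Sheffield
\cite{Sh}. Writing the score of a noisy variable as a conditional expectation is
classical in information theory \cite{Bl}. Our decay condition is modelled on the
recurrence conditions for lattice systems in \cite{BPK,ISV}.

Section~\ref{secres} contains the results. We first state them for power law decay
(Theorems~\ref{thmeas} and \ref{thsharp}), then define a general class of
potentials (Definition~\ref{deftame}) whose symmetry is conserved
(Theorem~\ref{thgen}), and then give sufficient conditions for membership in this
class (Lemmas~\ref{leinv} and \ref{lesmooth}). Section~\ref{secset} describes the
setting, and Section~\ref{secle} proves the lemmas stated up to that point. The
main steps of the proof of Theorem~\ref{thgen} are in Section~\ref{secmain}, and
the lemmas used there are proved in Section~\ref{seclemain}.
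Section~\ref{secsharp} proves Theorem~\ref{thsharp}.

\section{Results}\label{secres}

\subsection{Conservation of symmetries}

A particle $y=(x,\si)\in\RS:=\R^2\times S$ has a position $x$ and a spin $\si$
from a probability space $(S,\mathcal F_S,\la_S)$. We write $|y_1-y_2|$ for the
distance of the positions in the maximum norm. A \emph{potential} is a measurable
symmetric function $U:(\RS)^2\to\R\cup\{\infty\}$, and $K^U:=\{U=\infty\}$ is its
hard core. As in \cite{Ri3} we assume that $U$, the activity $z>0$ and a set $\YY$
of boundary conditions form an admissible triple with a Ruelle bound $\xi$, and
we denote the set of Gibbs measures by $\G_{\YY}(U,z)$, see Section~\ref{secset}.
This assumption holds for every $z$ if $U$ is nonnegative, or superstable and lower
regular.

By a \emph{flow} we mean a family of transformations
\[
g_t(x,\si)=(x+t\ah,\theta_t\si)\qquad(t\in\R),
\]
where $|\ah|\le1$ and $(\theta_t)$ is a one-parameter group of
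$\la_S$-preserving maps such that $(t,\si)\mapsto\theta_t\si$ is measurable.
Translations correspond to $\theta_t=id$, and internal symmetries to $\ah=0$.
A function or set of pairs of particles is \emph{$g$-invariant} if it is unchanged
when any $g_t$ is applied to both particles. A measure on configurations is
$g$-invariant if it is unchanged when any $g_t$ is applied to all particles.
\emph{Translation-invariance} means invariance under all translation flows.

We will use an infinitesimal criterion for invariance. A \emph{test function} is a
function $f=\int\kappa(t)\,f_0\circ g_t\,dt$, where $f_0:\RS\to[0,\infty[$ is
measurable, bounded and of bounded support, and $\kappa$ is a smooth probability
density with compact support. For a configuration $Y$ we set
\[
\dot f:=\frac d{dt}f\circ g_t\Big|_{t=0},\qquad
\Phi_f(Y):=e^{-\sum_{y\in Y}f(y)},\qquad
\Psi_f(Y):=\Phi_f(Y)\sum_{y\in Y}\dot f(y).
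\]

\begin{lem}\label{lecrit}
Let $(U,z,\YY)$ be admissible with Ruelle bound and let $\mu\in\G_{\YY}(U,z)$. If
$\int\Psi_f\,d\mu=0$ for every test function $f$, then $\mu$ is $g$-invariant.
\end{lem}

\subsection{Potentials with power law decay}

\begin{thm}\label{thmeas}
Let $U$ be a translation-invariant potential and let $(U,z,\YY)$ be admissible with
Ruelle bound. Suppose that for some $C,R<\infty$
\begin{equation}\label{decay}
|U(y_1,y_2)|\le C|y_1-y_2|^{-4}\qquad\text{whenever }|y_1-y_2|>R.
\end{equation}
Then every $\mu\in\G_{\YY}(U,z)$ is translation-invariant. More generally, it is
enough that $U=U_1+U_2$ at distances larger than $R$, where $U_1$ satisfies
\eqref{decay}, $U_2$ is twice continuously differentiable in the positions, and the
second derivatives of $U_2$ satisfy \eqref{decay}.
\end{thm}

In particular, for every nonnegative translation-invariant potential of finite
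range, all Gibbs measures at all activities are translation-invariant. For example,
let $F\subset[1/2,1]$ be a Cantor set of positive measure, and let $U=\infty$ if the
Euclidean distance lies in $[0,1]\setminus F$ and $U=0$ otherwise. Every enlargement
of this hard core contains almost all of the unit disc, so \cite{Ri3} applies only
if $z\xi$ is below a fixed threshold.

\begin{thm}\label{thsharp}
Let $\gamma<4$ and let $S$ be the circle with the uniform distribution. There is a
translation-invariant, superstable and lower regular potential $U$ with a hard disc
core and $|U(y_1,y_2)|\le C|y_1-y_2|^{-\gamma}$ outside the core, such that for all
large $z$ some tempered Gibbs measure is not translation-invariant.
\end{thm}

The example makes use of the spins. We do not claim that the exponent is optimal
for particles without spins.

\subsection{General case}

Fix a flow $g$ and let $\bU\ge U$ be $g$-invariant potentials. The reader may think
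of $\bU=U$, which suffices for Theorem~\ref{thmeas}. We measure the difference of the
two potentials by
\[
\tu:=1-e^{U-\bU}\ \text{ on }(K^U)^c,\qquad\tu:=0\ \text{ on }K^U.
\]
Second derivatives are replaced by truncated second differences. The symbol
$\mathbf s$ always denotes a vector $(s_1,\dots,s_4)\in\R^4$ with $s_1+s_2=s_3+s_4$,
and $|\mathbf s|:=\max|s_l|$. With $\ph(t):=\bU(y_1,g_ty_2)$ let
\begin{equation}\label{defD}
D_{\mathbf s}(y_1,y_2):=1-\exp\Big(-\big(\ph(s_1)+\ph(s_2)-\ph(s_3)-\ph(s_4)\big)^+\Big)
\end{equation}
if $\ph(s_3)$ and $\ph(s_4)$ are finite, and $D_{\mathbf s}(y_1,y_2):=0$ otherwise. We
have $D_{\mathbf s}(y_1,y_2)=D_{-\mathbf s}(y_2,y_1)$. The letter $Q$ always denotes a
unit square $x+[0,1[^2$ with $x\in\Z^2$.

\begin{defi}\label{deftame}
Let $(U,z,\YY)$ be admissible with Ruelle bound $\xi$ and let $U$ be $g$-invariant. We
call $U$ \emph{$g$-tame} if there are a $g$-invariant potential $\bU\ge U$ and a
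measurable symmetric $\psi:(\RS)^2\to[0,1]$ with the following properties.
\begin{enumerate}
\item[(T1)] $D_{\mathbf s}\le\psi$ for all $|\mathbf s|\le1$, and
$\sum_{l\ge0}1/L(2^l)=\infty$, where
\[
L(R):=1+\sup_{y_1}\int(\psi+\tu)(y_1,y_2)\big(1+(|y_1-y_2|\wedge R)^2\big)\,dy_2.
\]
\item[(T2)] $z\xi\,\sup_{y_1}\int\tu(y_1,y_2)\,dy_2<1$.
\item[(T3)] $\sup_Q\int_Qdy_1\int dy_2\,D_{\mathbf s}(y_1,y_2)\to0$ as
$|\mathbf s|\to0$.
\end{enumerate}
\end{defi}

Condition (T1) concerns large distances only, since we may take $\psi=1$ up to any
fixed distance. It allows $L(R)$ to grow like $\log R$, or like $\log R\,\log\log R$.

\begin{thm}\label{thgen}
Let $(U,z,\YY)$ be admissible with Ruelle bound. If $U$ is $g$-invariant and
$g$-tame, then every $\mu\in\G_{\YY}(U,z)$ is $g$-invariant.
\end{thm}

\subsection{Tame potentials}\label{sectame}

Conditions (T2) and (T3) matter only for spatially inhomogeneous interactions:

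\begin{lem}\label{leinv}
If $U$ and $\bU$ are translation-invariant and (T1) holds, then $U$ is $g$-tame.
\end{lem}

In the situation of Theorem~\ref{thmeas}, let $g$ be any translation flow and
$\bU=U$. We can take $\psi=1\wedge C'|y_1-y_2|^{-4}$ with $C'$ large, so that
$L(2^l)=O(l)$. Hence Theorem~\ref{thmeas} follows from Lemma~\ref{leinv} and
Theorem~\ref{thgen}. Under \eqref{decay} the same argument applies to every flow that
leaves $U$ invariant. So continuous internal symmetries are conserved as well,
without the continuity assumptions of \cite{Ri1}.

We now compare Definition~\ref{deftame} with the earlier conditions. Let $g$ be the
translation flow in the direction of a Euclidean unit vector $\ah$, and let $U$ be
$g$-invariant. If $U$ is smoothly approximable in this direction, in the sense of
\cite[Definition~1]{Ri3} or \cite[Definition~3]{FR}, then we are given the following
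objects. There are $\ep>0$ and measurable symmetric sets
$K^U\subset K\subset K'\subset K''$ of bounded range, with $K$ $g$-invariant.
Moving the second particle of a pair by $t\ah$, $|t|<\ep$, maps $K$ into $K'$ and $K'$
into $K''$. On $K^c$ we have $U=V-u$ with real, measurable, symmetric and
$g$-invariant functions $V$ and $u\ge0$. The function $V$ is smooth in direction
$\ah$, $\partial_{\ah}^2V\le\psi_0$ for some $\psi_0\ge0$, and
\begin{equation}\label{smap}
\begin{split}
&\sup_{y_1}\int1_{K^c}\,(\psi_0+1-e^{-u})\,(1+|y_1-y_2|^2)\,dy_2<\infty,\\
&z\xi\,\sup_{y_1}\int\big(1_{K''\setminus K^U}+1_{K^c}(1-e^{-u})\big)\,dy_2<1.
\end{split}
\end{equation}

\begin{lem}\label{lesmooth}
In this situation $U$ is $g$-tame if (a) $|\partial_{\ah}^2V|\le\psi_0$ on $K^c$, or
(b) $\sup_{y_1}\int1_{K^c}|V|\,dy_2<\infty$.
\end{lem}

Condition (a) is part of the definition in \cite{FR}, so that class is contained in
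ours. In \cite{Ri3} the second derivative is only bounded from above. The one case
of \cite[Theorem~2]{Ri3} that we do not claim to recover is thus that of a smooth
part for which both (a) and (b) fail.

\section{Setting}\label{secset}

\subsection{State space and configuration space}

We use the setting of \cite[Section~3]{Ri3}. The diagonal of $S\times S$ is assumed to
be measurable. We write $dy$ for the product of Lebesgue measure and $\la_S$, which is
preserved by every flow. The Euclidean norm is $|.|_2$, and $\La_R:=[-R,R[^2$. A set
$\La\subset\R^2$ is identified with $\La\times S$, and functions on $\R^2$ are applied
to particles through their positions. The space $\Y$ of locally finite subsets of $\RS$
carries the $\si$-algebra generated by the counting variables, and
$Y_\La:=Y\cap\La$. The following standard fact takes the place of smoothness.

\begin{lem}\label{lecont}
If $f:\RS\to\R$ is bounded and measurable and $R<\infty$, then
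$\int_{\La_R}|f\circ g_s-f|\,dy\to0$ as $s\to0$.
\end{lem}

\subsection{Gibbs measures}

For a bounded Borel set $\La$, the Hamiltonian $H_\La(Y)$ is the sum of $U$ over all
pairs in $Y$ with at least one particle in $\La$. The conditional Gibbs distribution
in $\La$, given $Y_{\La^c}$, has a density proportional to
$z^{\#Y_\La}e^{-H_\La(Y)}$ with respect to the Poisson process of intensity $dy$ in
$\La$. The triple $(U,z,\YY)$ is \emph{admissible} if $\YY$ is a tail event and, for all
$Y\in\YY$ and all $\La$, the normalizing constant is finite and the interaction of
$Y_\La$ with $Y_{\La^c}$ converges in $\R\cup\{\infty\}$ along the net of bounded Borel
sets. The set $\G_{\YY}(U,z)$ consists of the probability measures $\mu$ with
$\mu(\YY)=1$ that have these conditional distributions.

A number $\xi$ is a \emph{Ruelle bound} if the $m$-point correlation functions of all
these measures, with the factor $z^m$ removed, are bounded by $\xi^m$. We only use the
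consequence \cite[Lemma~6]{Ri3}: for measurable $f\ge0$,
\begin{equation}\label{ruelle}
\int\mu(dY)\sum_{y_1,\dots,y_m\in Y\text{ distinct}}f(y_1,\dots,y_m)
\le(z\xi)^m\int f\,dy_1\dots dy_m.
\end{equation}
If $U\ge0$, then $(U,z,\Y)$ is admissible with $\xi=1$. If $U$ is superstable and lower
regular and $\YY$ is the set of tempered configurations, then $(U,z,\YY)$ is admissible
with a Ruelle bound, see \cite{Ru} and \cite[Lemma~7]{Ri3}.

By \eqref{ruelle}, $\#Y_\La$ has all moments, and almost surely no two particles have
the same position. For such $Y\in\YY$ the convergence required above is
unconditional. Applying it to $\{y\}\cup Y_{\La^c}\in\YY$ we obtain
\begin{equation}\label{negpart}
\sum_{y'\in Y_{\La^c}}U^-(y,y')<\infty\qquad\text{for every }y\in\La.
\end{equation}

\section{Proof of the lemmas from Sections~\ref{secres} and \ref{secset}}\label{secle}

\subsection{Continuity in the mean: Lemma~\ref{lecont}}

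As the flow preserves $dy$, the integral is at most
$\int_{\La_{R+1}}dy\int_0^1|f(g_{t+s}y)-f(g_ty)|\,dt$. For every $y$ the inner integral
tends to $0$ by the continuity of translations in $L^1(\R)$. Dominated convergence
gives the claim.

\subsection{Conservation of symmetries: Lemma~\ref{lecrit}}

If $f$ is a test function, so is $f\circ g_t$, and
$\frac d{dt}\int\Phi_{f\circ g_t}d\mu=-\int\Psi_{f\circ g_t}d\mu=0$. Thus the Laplace
functionals of $\mu$ and $\mu\circ g_t^{-1}$ agree on test functions. By
\eqref{ruelle} both functionals are Lipschitz continuous in the $L^1$-norm. By
Lemma~\ref{lecont} every bounded $f_0\ge0$ of bounded support is an $L^1$-limit of test
functions. So the functionals agree on all such $f_0$, and the measures are equal.

\subsection{Translation-invariant potentials: Lemma~\ref{leinv}}

We first note two consequences of (T1) alone. The divergence of the series implies
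\begin{equation}\label{subseq}
L(2^l)\le l^2\qquad\text{for infinitely many }l.
\end{equation}
In particular the increasing function $L$ is finite. Furthermore
\begin{equation}\label{tail}
\tau(R):=\sup_{y_1}\int_{|y_1-y_2|>R}(\psi+\tu)\,dy_2\to0\qquad\text{as }R\to\infty,
\end{equation}
because $\tau$ is decreasing and $\tau(R)\le L(R)/R^2$.

Choose $R$ with $z\xi\tau(R)<1$. Replace $\bU$ by $U$ at distances up to $R$, and
$\psi$ by $1$ at distances up to $R+1$. This increases $L$ by at most a constant, so
(T1) remains true, and now (T2) holds.

For (T3) consider the metric $\varrho(a,b):=1\wedge|a-b|$ on $\R\cup\{\infty\}$, where
$\varrho(\infty,\infty):=0$. In the notation of \eqref{defD},
\[
D_{\mathbf s}\le\varrho(\ph(s_1),\ph(s_3))+\varrho(\ph(s_2),\ph(s_4))
\le\sum_{l=1}^4\varrho(\ph(s_l),\ph(0)).
\]
Fix $y_1$ and apply Lemma~\ref{lecont} to $1_{\{\bU(y_1,.)=\infty\}}$ and to
$\arctan\bU(y_1,.)$. It follows that $\varrho(\ph(t),\ph(0))$, as a function of $y_2$,
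tends to $0$ locally in measure as $t\to0$. Since $D_{\mathbf s}\le\psi$, dominated
convergence gives $\int_Qdy_1\int dy_2\,D_{\mathbf s}\to0$. By translation-invariance
this integral does not depend on $Q$.

\subsection{Smoothly approximable potentials: Lemma~\ref{lesmooth}}

Let $K^*$ be the set of pairs $(y_1,y_2)$ for which there is an open interval $J\ni0$
of length greater than $\ep$ such that $(g_sy_1,g_ty_2)\in K'$ for almost all $(s,t)$
with $t-s\in J$. Intervals with rational endpoints suffice, so $K^*$ is measurable. It
is symmetric, $g$-invariant and of bounded range, and it contains $(y_1,g_ty_2)$
whenever $(y_1,y_2)\in K$ and $|t|<\ep$. Its sections $\{t:(y_1,g_ty_2)\in K^*\}$ are
unions of open intervals of length greater than $\ep$. Finally, $(y_1,y_2)\in K^*$
implies $(g_sy_1,g_sy_2)\in K''$ for almost all $s$.

Let $\bU:=\infty$ on $K^*$ and $\bU:=V$ elsewhere. Then $\bU\ge U$, and
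\[
\tu(y_1,y_2)\le\int_0^1\big(1_{K''\setminus K^U}+1_{K^c}(1-e^{-u})\big)(g_sy_1,g_sy_2)\,ds,
\]
so (T2) follows from \eqref{smap}. Next we claim that
\begin{equation}\label{twosided}
\sup_{y_1}\int1_{(K^*)^c}\,|\partial_{\ah}^2V|\,(1+|y_1-y_2|^2)\,dy_2<\infty.
\end{equation}
This is clear in case (a). In case (b) fix $y_1$ and a line $y_2=y+t\ah$, parametrized
such that $|y_1-y_2|_2^2=b^2+t^2$ with $b\ge0$, and let $\ph(t):=V(y_1,y+t\ah)$. By
mollification we find a smooth $\chi_0:\R\to[0,1]$ that vanishes within distance
$\ep/4$ of the section of $K$, equals $1$ at distance at least $\ep$ from it, and has
first and second derivatives bounded in terms of $\ep$. Let $\chi_1:\R\to[0,1]$ be
smooth with compact support and $\chi_1(0)=1$. For $M\ge1+b$, the second derivative of
$\chi(t):=\chi_0(t)\chi_1(t/M)(1+b^2+t^2)$ is bounded by a constant $C$ that depends
neither on $M$ nor on the line, because $K$ has bounded range. Integrating by parts,
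\[
\int\chi|\ph''|=2\int\chi(\ph'')^+-\int\chi''\ph
\le\int1_{K^c}\big(2\psi_0\,(1+b^2+t^2)+C|\ph|\big)\,dt.
\]
Letting $M\to\infty$ and integrating over the lines and spins we get \eqref{twosided}.

If $|\mathbf s|\le\de\le1$ and the segment $\{(y_1,g_ty_2):|t|\le\de\}$ avoids $K^*$,
then Taylor's formula gives
$D_{\mathbf s}(y_1,y_2)\le4\de\int_{-\de}^\de|\partial^2_{\ah}V(y_1,g_ty_2)|\,dt$. For
$\de=1$ this yields (T1) with bounded $L$, by \eqref{smap} and \eqref{twosided}. In
$\int D_{\mathbf s}\,dy_2$, the segments avoiding $K^*$ contribute $O(\de^2)$, and those
contained in $K^*$ contribute nothing. The remaining ones contribute $O(\de)$, as $K^*$
has bounded range and its sections have a bounded number of endpoints. These bounds
are uniform in $y_1$, so (T3) holds.

\section{Proof of Theorem~\ref{thgen}: Main steps}\label{secmain}

\subsection{Basic constants}

Fix $\mu\in\G_{\YY}(U,z)$, functions $\bU$ and $\psi$ as in Definition~\ref{deftame},
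and $q\in[1/2,1[$ with $z\xi\sup_{y_1}\int\tu\,dy_2\le q$. The construction has two
parameters: the size $N\ge2$ of a box $\La_N$, and the strength $\de\in\,]0,1/6]$ of the
noise. Constants $C$ depend only on $U,\bU,\psi,z,\xi$ and $q$. Constants $C_\de$ may
also depend on $\de$, but not on $N$.

Let $p$ be the probability density proportional to $((1-t^2/\de^2)^+)^{10}$. It is
continuously differentiable. Under $p$, the function $p'/p$ has mean zero and a finite
eighth moment.

\subsection{The bond process and the noise}

Let $Y$ have distribution $\mu$. We list the particles in $\La_N$ as $y_1,\dots,y_k$ in
uniformly random order. The others are listed as $y_{k+1},y_{k+2},\dots$ in a measurable
order determined by their positions. Let $E$ be the set of pairs $ij$ of distinct
indices with $i\wedge j\le k$. Given the particles, we put each $ij\in E$ into a set $B$
of \emph{bonds}, independently with probability $\tu(y_i,y_j)$. By \eqref{ruelle}, $B$ is
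almost surely finite. Given $k$, $B$ and the outer particles, $(y_1,\dots,y_k)$ has a
density proportional to
\begin{equation}\label{FB}
F_B(y):=\prod_{i\le k}1_{\La_N}(y_i)\prod_{ij\in B}\big(e^{-U}-e^{-\bU}\big)(y_i,y_j)
\prod_{ij\in E\setminus B}e^{-\bU(y_i,y_j)}.
\end{equation}
Here and below, a product is zero if one of its indicators vanishes. Otherwise it
converges unconditionally in $[0,\infty[$, by \eqref{negpart} and $\bU\ge U$.

We partition the indices into \emph{molecules}. Molecule $0$ consists of all $i>k$ and
all indices connected to these by bonds. The remaining $B$-clusters are the molecules
$c=1,2,\dots$, numbered in the order of their smallest elements $o(c)$. There are at
most $k$ of them. Let $c(i)$ be the molecule of $i$. A pair $ij$ with $c(i)\ne c(j)$ is
called a \emph{link}. Every link belongs to $E\setminus B$.

Given the particles and bonds, we attach to each molecule $c\ge0$ an independent
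variable $t_c$ with density $p$. The noisy particles and the \emph{observation} are
\[
\eta_i:=g_{t_{c(i)}-t_0}\,y_i,\qquad\Ob:=(k,B,(\eta_i)_i).
\]
Molecule $0$ does not move. The purpose of $t_0$ is to make the function $G$ below
depend on differences only. For a link $ij$ let $\ph_{ij}(s):=\bU(\eta_i,g_s\eta_j)$, and
set
\begin{equation}\label{defG}
G(t):=\prod_{i\le k}1_{\La_N}\big(g_{t_0-t_{c(i)}}\eta_i\big)
\prod_{\text{links }ij}e^{-\ph_{ij}(t_{c(i)}-t_{c(j)})}.
\end{equation}
Let $w_c:=p'(t_c)/p(t_c)$ and $W:=\sum_{c\ge0}w_c$.

\begin{lem}\label{lepost}
Given $\Ob$, the vector $t=(t_c)_c$ has a density proportional to $G(t)\prod_cp(t_c)$.
Moreover $\E(W|\Ob)=0$.
\end{lem}

Let $t'$ be a second sample from this conditional distribution, independent of $t$
given $\Ob$. Primed objects are defined from $(\Ob,t')$ in the same way as unprimed ones
from $(\Ob,t)$. We set $d_c:=w_c-w'_c$.

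For a smooth $v:\R^2\to[0,1]$ with compact support let $v_0:=0$, and for $c\ge1$ let
$v_c:=v(\eta_{o(c)})$ and $\dot v_c:=\ah\cdot\nabla v(\eta_{o(c)})$. We define
\[
X:=\sum_{c\ge1}(v_cw_c+\dot v_c).
\]

\begin{lem}\label{lefisher}
For every test function $f$ we have
\begin{equation}\label{ibp}
\E\Big(\Phi_f(\eta)\sum_iv_{c(i)}\dot f(\eta_i)\Big)=\E\big(\Phi_f(\eta)\,\E(X|\Ob)\big).
\end{equation}
Furthermore
\begin{equation}\label{fisher}
\E\big(\E(X|\Ob)^2\big)=\E\sum_{c\ge1}\dot v_c^2
+\frac14\,\E\sum_{b,c\ge0}(v_b-v_c)^2d_bd_c.
\end{equation}
\end{lem}

\subsection{Open links, marked links and chains}

We will show that distant molecules contribute little to \eqref{fisher}. Let $(r_c)_c$
be further variables with density $p$, independent of each other and of everything
else, and let $e_c:=r_c-t'_c$. For a link $ij$ with $c(i)=b$ and $c(j)=c$ we write
$s:=t'_b-t'_c$ and define
\[
\begin{split}
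\alpha_{ij}(t,t')&:=D_{(t_b-t'_c,\;t'_b-t_c,\;t_b-t_c,\;t'_b-t'_c)}(\eta_i,\eta_j),\\
\beta_{ij}(t',r)&:=\max_{x\in\{e_b,\,-e_c,\,e_b-e_c\}}D_{(s+x,\;s-x,\;s,\;s)}(\eta_i,\eta_j).
\end{split}
\]
These numbers do not depend on the orientation of the link. All vectors $\mathbf s$
appearing here satisfy $|\mathbf s|\le6\de\le1$, so
\begin{equation}\label{envelope}
\alpha_{ij}\le\psi(\eta_i,\eta_j)\qquad\text{and}\qquad\beta_{ij}\le\psi(\eta_i,\eta_j).
\end{equation}
Given $(\Ob,t,t',r)$, we declare each link \emph{open} with probability $\alpha_{ij}$ and
\emph{marked} with probability $\beta_{ij}$, all decisions being independent. A link is
\emph{active} if it is open or marked. Open links are the obstacles to exchanging $t$
with $t'$. Marked links will be the obstacles to replacing $t'$ by $r$.

A molecule $c\ge1$ is \emph{interior} if $\eta_i\in\La_{N-1}$ for all its elements $i$.
Molecule $0$ is not interior. The open links define a graph on the set of molecules. We
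merge all components that contain a non-interior molecule into one \emph{boundary
cluster}. This set and the remaining components are called \emph{clusters}.

\begin{lem}\label{leswap}
Given $\Ob$ and the partition into clusters, the distribution of $(d_c)_c$ is invariant
under a change of sign on any cluster other than the boundary cluster.
\end{lem}

Consider a finite sequence of at least two distinct indices in which every consecutive
pair is a bond or an active link. Let $m\ge0$ be the number of links, and let
$c_0,\dots,c_m$ be the molecules visited. The sequence is called a \emph{chain} if
\begin{enumerate}
\item[(i)] $c_0,\dots,c_m$ is a shortest path from $c_0$ to $c_m$ in the graph on the
molecules defined by the active links,
\item[(ii)] $c_0,\dots,c_{m-1}$ are interior, and
\item[(iii)] the link used between $c_{l-1}$ and $c_l$ is marked whenever some marked
link joins these two molecules.
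\end{enumerate}
We write $i\leadsto j$ if there is a chain from $i$ to $j$. The next lemma is the key
estimate.

\begin{lem}\label{lechain}
If $\de$ is small enough, then for all $N$, all $R\ge1$ and all $Q$
\[
\E\sum_{i,j}1_{\{\eta_i\in Q,\ i\leadsto j\}}\big(1+|d_{c(i)}d_{c(j)}|\big)
\big(|\eta_i-\eta_j|\wedge R\big)^2\le C_\de L(R).
\]
\end{lem}

\subsection{Final steps of the proof}

Fix a test function $f$, an integer $n$ such that $f$ and $\dot f$ vanish outside
$\La_n$, and $\de$ as in Lemma~\ref{lechain}. Let $\chi:\R^2\to[0,1]$ be a fixed smooth
function with $\chi(x)=1$ for $|x|\le1$ and $\chi(x)=0$ for $|x|\ge2$. For integers
$l_0\le l_1$ with $R_0:=2^{l_0}\ge2n$ we set
\[
\varkappa:=\sum_{l=l_0}^{l_1}\frac1{L(2^l)},\qquad\la_l:=\frac1{\varkappa L(2^l)},\qquad
v(x):=\sum_{l=l_0}^{l_1}\la_l\,\chi(2^{-l}x).
\]
Then $v=1$ on $\La_{R_0}$, and $v=0$ outside $\La_{R_1}$, where $R_1:=2^{l_1+1}$. Let
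$N\ge2R_1+2$. We estimate the right hand side of \eqref{fisher}.

We have $|\nabla v|\le C\sum_l\la_l2^{-l}1_{\La_{2^{l+1}}}$. By \eqref{ruelle} the expected
number of noisy particles in $\La_{2^{l+1}}$ is at most $C4^l$. Hence
\begin{equation}\label{term1}
\E\sum_c\dot v_c^2\le C\sum_{l,l'}\la_l\la_{l'}2^{-|l-l'|}\le C\sum_l\la_l^2\le C/\varkappa.
\end{equation}
By Lemma~\ref{leswap}, pairs of molecules from different clusters do not contribute to
the expectation in \eqref{fisher}. It remains to bound $\E\Sigma$ from above, where
\[
\Sigma:=\sum_{\text{clusters }\Cl}\ \sum_{b,c\in\Cl}(v_b-v_c)^2d_bd_c.
\]
Let $\Omega$ be the event that $i\leadsto j$ for some $i,j$ with $\eta_i\in\La_{R_1}$ and
$\eta_j\notin\La_{N-1}$. Lemma~\ref{lechain} gives $\PP(\Omega)\le C_\de R_1^2L(N)/N^2$.

\smallskip
\emph{The contribution of $\Omega^c$.} On $\Omega^c$, if $\eta_i\in\La_{R_1}$, then all
molecules connected to $c(i)$ by active links are interior. Indeed, otherwise we take a
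shortest path to the set of non-interior molecules, choose links according to (iii), and
join them by bonds. In the last molecule we continue along bonds to a particle outside
$\La_{N-1}$. This produces a chain as in the definition of $\Omega$.

Now let $b,c$ lie in one cluster and $v_b\ne v_c$. Then one of them has a particle in
$\La_{R_1}$. So the cluster is not the boundary cluster, and the same construction gives
$o(b)\leadsto o(c)$ and $o(c)\leadsto o(b)$. Therefore
\[
1_{\Omega^c}\Sigma\le2\sum_{i,j}1_{\{i\leadsto j,\ |\eta_i|\le|\eta_j|\}}
\,|d_{c(i)}d_{c(j)}|\,\big(v(\eta_i)-v(\eta_j)\big)^2.
\]
For $|x|\le|x'|$ we have
$|v(x)-v(x')|\le C\sum_l\la_l2^{-l}1_{\La_{2^{l+1}}}(x)\,(|x-x'|\wedge2^l)$. We expand
the square. In the term with indices $l,l'$ we apply the Cauchy--Schwarz inequality and
Lemma~\ref{lechain} on each of the $C4^{l\wedge l'}$ unit squares that contribute. This
gives
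\begin{equation}\label{term2}
\E(1_{\Omega^c}\Sigma)\le C_\de\sum_{l,l'}\la_l\la_{l'}2^{-|l-l'|}\sqrt{L(2^l)L(2^{l'})}
\le C_\de\sum_l\la_l^2L(2^l)=C_\de/\varkappa.
\end{equation}

\emph{The contribution of $\Omega$.} Let $d(\Cl):=\sum_{c\in\Cl}d_c$,
$M:=\max_\Cl|d(\Cl)|$ and $Z:=\sum_cv_c^2|d_c|$. Then
\[
\Sigma=2\sum_\Cl\Big(d(\Cl)\sum_{c\in\Cl}v_c^2d_c-\Big(\sum_{c\in\Cl}v_cd_c\Big)^2\Big)\le2MZ.
\]
By Jensen's inequality, the average of $|\sum_\Cl\pm d(\Cl)|^8$ over all choices of signs
is at least $M^8$. This average is unchanged if the sign of the boundary cluster is
fixed. So Lemma~\ref{leswap} implies $\|M\|_8\le\|W-W'\|_8$. Given the particles and
bonds, $W$ is a sum of at most $k+1$ centred i.i.d.\ variables. Hence
$\E W^8\le C_\de\E(k+1)^4\le C_\de N^8$ by \eqref{ruelle}. Also
$\|Z\|_8\le C_\de\|\#Y_{\La_{R_1+1}}\|_8\le C_\de R_1^2$. By H\"older's inequality,
\begin{equation}\label{term3}
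\E(1_\Omega\Sigma)\le2\,\PP(\Omega)^{3/4}\|M\|_8\|Z\|_8\le C_\de R_1^4\,L(N)^{3/4}N^{-1/2}.
\end{equation}
By \eqref{subseq} this tends to $0$ along a sequence $N\to\infty$. From
\eqref{fisher} and \eqref{term1}--\eqref{term3} we conclude that
\begin{equation}\label{small}
\liminf_{N\to\infty}\E\big(\E(X|\Ob)^2\big)\le C_\de/\varkappa.
\end{equation}

\emph{Removing the noise.} If $\eta_i\in\La_n$ and $v_{c(i)}\ne1$, then $i$ is connected
by bonds to some $j$ with $\eta_j\notin\La_{R_0}$. By Lemma~\ref{lechain} the expected
number of such $i$ is at most $C_\de n^2L(R_0)/R_0^2$. This controls the difference
between the left hand side of \eqref{ibp} and $\E\Psi_f(\eta)$. Next, $f$ and $\dot f$ are
Lipschitz continuous along the flow, so $|\Psi_f(\eta)-\Psi_f(Y)|$ is at most a constant
times $\de\,(\#Y_{\La_{n+1}})^2$. As $0\le\Phi_f\le1$, \eqref{ibp} and \eqref{small} give
\[
\Big|\int\Psi_f\,d\mu\Big|\le C_f\,\de+C_\de\|\dot f\|_\infty\,n^2\frac{L(R_0)}{R_0^2}
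+\frac{C_\de}{\sqrt\varkappa},
\]
where $C_f$ does not depend on $\de$, $l_0$ or $l_1$. We first let $l_1\to\infty$, so that
$\varkappa\to\infty$ by (T1). Then we let $l_0\to\infty$ along the sequence in
\eqref{subseq}, and finally $\de\to0$. We obtain $\int\Psi_f\,d\mu=0$, and
Theorem~\ref{thgen} follows from Lemma~\ref{lecrit}.

\section{Proof of the lemmas from Section~\ref{secmain}}\label{seclemain}

\subsection{Conditional distribution of the noise: Lemma~\ref{lepost}}

Condition on $k$, $B$ and the outer particles. As the flow preserves $dy$, the joint
density of $(\eta_i)_{i\le k}$ and $t$ is proportional to
$F_B\big((g_{t_0-t_{c(i)}}\eta_i)_i\big)\prod_cp(t_c)$. By $g$-invariance, the factors of
\eqref{FB} that belong to pairs within one molecule do not depend on $t$. This includes
all bonds. The other factors form $G(t)$, which proves the first claim.

For the second claim we use the coordinates $t_0$ and $s_c:=t_c-t_0$ $(c\ge1)$, with
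$s_0:=0$. The function $G$ depends only on $(s_c)_c$, and
$W\prod_cp(t_c)=\frac\partial{\partial t_0}\prod_cp(t_0+s_c)$ has integral zero with
respect to $t_0$. Fubini's theorem applies because $\E(|W|\,|\,\Ob)<\infty$ almost surely.

\subsection{Integration by parts: Lemma~\ref{lefisher}}

Fix the particles, the bonds, a molecule $c\ge1$ and all $t_b$ with $b\ne c$. Then
$\partial v_c/\partial t_c=\dot v_c$, and
$\partial\Phi_f(\eta)/\partial t_c=-\Phi_f(\eta)\sum_{i:c(i)=c}\dot f(\eta_i)$. The
derivative of $p(t_c)v_c\Phi_f(\eta)$ has integral zero. Summing over $c$ we get
\eqref{ibp}, since $\Phi_f(\eta)$ is a function of $\Ob$.

In the same way, $v_cw_c+\dot v_c$ and $v_c^2w_c+2v_c\dot v_c$ have mean zero with respect
to $t_c$. Given the particles and bonds, they depend only on $t_c$ and $t_0$. Let
$\tilde X:=\sum_{c\ge1}(v_c^2w_c+2v_c\dot v_c)$. In $\E X^2$ and $\E(\tilde XW)$ only the
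diagonal terms remain, so
\[
\E X^2-\E(\tilde XW)=\E\sum_{c\ge1}\Big((v_cw_c+\dot v_c)^2-(v_c^2w_c+2v_c\dot v_c)w_c\Big)
=\E\sum_{c\ge1}\dot v_c^2.
\]
The conditional independence of $t$ and $t'$, together with $\E(W|\Ob)=0$, implies
\[
\E\big(\E(X|\Ob)^2\big)=\E X^2-\tfrac12\E(X-X')^2,\qquad
\E(\tilde XW)=\tfrac12\E\big((\tilde X-\tilde X')(W-W')\big).
\]
As $v_c$ and $\dot v_c$ are functions of $\Ob$, we have
\[
\begin{split}
(\tilde X-\tilde X')(W-W')-(X-X')^2&=\sum_bv_b^2d_b\sum_cd_c-\Big(\sum_cv_cd_c\Big)^2\\
&=\frac12\sum_{b,c}(v_b-v_c)^2d_bd_c.
\end{split}
\]
These identities combine to \eqref{fisher}.

\subsection{Cluster swapping: Lemma~\ref{leswap}}

Fix $\Ob$ and a set $\Cl$ of interior molecules. Restrict the joint distribution of $t$,
$t'$ and the set of open links to the event that no open link leaves $\Cl$. We show that
this measure is invariant under exchanging $t_c$ and $t'_c$ for all $c\in\Cl$. This
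suffices, since the exchange keeps the clusters and reverses the sign of $d$ on $\Cl$.

Under the restricted measure, the density of $(t,t')$ is proportional to
\[
G(t)G(t')\prod_cp(t_c)p(t'_c)\prod_{ij\text{ leaving }\Cl}(1-\alpha_{ij}).
\]
The indicators in \eqref{defG} that belong to interior molecules equal $1$. The other
indicators are not affected by the exchange, since $0\notin\Cl$. For a link with both ends
or no end in $\Cl$, neither its factor in $G(t)G(t')$ nor $\alpha_{ij}$ is affected. A link
$ij$ from $b\in\Cl$ to $c\notin\Cl$ contributes the factor
\[
\exp\Big(-\max\big\{\ph_{ij}(t_b-t_c)+\ph_{ij}(t'_b-t'_c),\
\ph_{ij}(t_b-t'_c)+\ph_{ij}(t'_b-t_c)\big\}\Big),
\]
also when some of the values are infinite. This is symmetric in $t_b$ and $t'_b$. So both
the density and the conditional distribution of the remaining links are invariant.

\subsection{Sums over trees}

We prepare the proof of Lemma~\ref{lechain}. A \emph{diagram} is a finite rooted tree
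whose edges are labelled as bonds or links. Deleting the links splits it into
\emph{groups}. An \emph{embedding} is an injective map from the vertices to the particle
indices that maps bonds into $B$ and different groups into different molecules. An
embedding assigns a particle $\eta_\nu$ to each vertex $\nu$, and a pair $(t_c,r_c)$ to
each group.

\begin{lem}\label{leembed}
Consider a diagram with $\kappa$ groups and vertex set $\mathcal V$. Let $F\ge0$ be a
measurable function of one particle per vertex and one pair $(t,r)$ per group. Then
\[
\E\sum_{\text{embeddings}}F\le(\kappa+1)(z\xi)^{\#\mathcal V}
\int\prod_{\text{groups}}p(t)p(r)\,dt\,dr\int\prod_{\nu\in\mathcal V}d\eta_\nu\;
F\prod_{\text{bonds }\nu\nu'}\tu(\eta_\nu,\eta_{\nu'}).
\]
\end{lem}

\Pf We distinguish $\kappa+1$ cases, according to which group, if any, is mapped into
molecule $0$. Given the particles and bonds, the pairs assigned to the groups are
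independent with density $p\otimes p$. The variable $t_0$ is either independent of them
or is the one assigned to the specified group. So in each case the joint law of these
variables is fixed, and we may take their integral outside. We then drop all conditions
on the embedding except injectivity and the presence of the bonds. Given the particles,
the bonds are present with probability at most $\prod\tu(y_\nu,y_{\nu'})$. Now we apply
\eqref{ruelle} and substitute $\eta_\nu=g_{t-t_0}y_\nu$, where $t$ belongs to the group of
$\nu$. This substitution preserves $dy_\nu$ and the factors $\tu$. \qed

The integral $\int D_{\mathbf s}(y_1,y_2)\,dy_2$ need not be small uniformly in $y_1$. It
becomes so after one more integration. Let
\[
\ep(\de):=\de+\sup_{|\mathbf s|\le6\de}\ \sup_{y_0}\iint(\psi+\tu)(y_0,y_1)\,
D_{\mathbf s}(y_1,y_2)\,dy_2\,dy_1.
\]
The region $|y_0-y_1|>R$ contributes at most $\tau(R)L(1)$ to the integral. The rest
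contributes at most $2(2R+2)^2\sup_Q\int_Q\int D_{\mathbf s}$. By \eqref{tail} and (T3),
$\ep(\de)\to0$ as $\de\to0$. From now on we assume that $\ep:=\ep(\de)\le1$.

Fix $Q$ and $R\ge1$. For a diagram with a distinguished edge $\nu\nu'$ let
\[
\omega:=1_Q(\eta_{\rm root})\,\big(|\eta_\nu-\eta_{\nu'}|\wedge R\big)^2,\qquad
\langle F\rangle:=\E\sum_{\text{embeddings}}\omega F.
\]
The \emph{parent} of an edge is the preceding edge on the path from the root.

\begin{lem}\label{letree}
Consider a diagram with $b$ bonds and $m$ links, of which $h\ge0$ are called small.
Suppose that the small links, their parents and the distinguished edge are $2h+1$
different edges. Let $F$ be a product of one factor for each link. For a link that is not
small, the factor is $2\psi$. For a small link it is a maximum of at most three functions
$D_{\mathbf s}$, where $|\mathbf s|\le6\de$ and $\mathbf s$ depends only on the pairs
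$(t,r)$ of the groups. Then
\[
\langle F\rangle\le C^{m+1}q^b\ep^hL(R).
\]
If $F$ is multiplied by $w_c^4$, where $c$ is the molecule of one of the groups, the bound
holds with an additional factor $C_\de$. The same statements hold with $t'$ in place of $t$.
\end{lem}

\Pf We apply Lemma~\ref{leembed}, fix the pairs $(t,r)$, and integrate from the leaves
towards the root. Each vertex carries a factor $z\xi$, and each subtree that has been
integrated is bounded by its supremum. A small link is integrated together with its
parent, which gives at most $6(z\xi)^2\ep$. The distinguished edge gives at most
$2z\xi L(R)$. Any other link gives at most $2z\xi L(1)$, any other bond at most $q$, and the
root gives $z\xi$. At most $h+1\le m+1$ bonds fail to give a factor $q$, and $q\ge1/2$. This
proves the bound, uniformly in the pairs $(t,r)$. The second claim follows from
$\int(p'/p)^4p\,dt<\infty$. The last one holds because $(\Ob,t',r)$ and $(\Ob,t,r)$ have
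the same distribution. \qed

\subsection{Key estimate: Lemma~\ref{lechain}}

Lemma~\ref{letree} controls functions of $(\Ob,t,r)$ and functions of $(\Ob,t',r)$. The
difficulty is that $\alpha_{ij}$ depends on both $t$ and $t'$. We will see that along a
chain either there are many marked links, or $t'$ can be replaced by $r$ in many places.

Fix $m\ge0$ and $n_0,\dots,n_m\ge0$. Consider the diagram that is a path, rooted at its
first vertex, with groups $0,\dots,m$. Group $l$ has $n_l$ bonds, and link $l$ joins the
groups $l-1$ and $l$. Fix a distinguished edge. For an embedding, let $c_0,\dots,c_m$ be
the molecules of the groups, and let $I$ be the indicator that the embedded sequence is a
chain. We set
\[
h:=\big(\lfloor m/8\rfloor-1\big)^+,\qquad\Gamma:=L(R)\prod_{l=0}^m(2+n_l)q^{n_l},
\]
and claim that
\begin{equation}\label{claim}
\langle I\rangle\le C^{m+1}\ep^{h/2}\,\Gamma.
\end{equation}
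Given $(\Ob,t,t',r)$, links are active independently, with probability at most $2\psi$ by
\eqref{envelope}. So for $h=0$ the claim follows from Lemma~\ref{letree}. Let $h\ge1$.

For $1\le j\le\lfloor m/4\rfloor$, \emph{block} $j$ consists of the links $4j-3,\dots,4j$
and the bonds between them. Its \emph{centre} is the pair of molecules
$c_{4j-2},c_{4j-1}$, and link $4j-1$ is its \emph{central link}. A block is \emph{touched}
if some marked link has an end in its centre. At least $2h$ blocks do not contain the
distinguished edge, and among these we find $h$ touched or $h$ untouched ones. There are at
most $2^m$ sets of blocks. So we may fix a set $\mathcal J$ of $h$ blocks that avoid the
distinguished edge, and treat the following two cases.

\smallskip
\emph{Case 1: all blocks of $\mathcal J$ are touched.} For each $j\in\mathcal J$ choose a
marked link with an end in a molecule $c_l$ of the centre. If its other end lies in one of
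$c_0,\dots,c_m$, then by (i) it lies in $c_{l\pm1}$. By (iii), one of the links
$4j-2,4j-1,4j$ of the chain is then marked, and we call that link small.

Otherwise the marked link leads to a molecule outside the chain. We join its end in $c_l$
to the $n_l+1$ vertices of the chain in $c_l$ by a shortest path of bonds, of length
$n'\ge0$, say. We add this path and the marked link to the diagram, and call the new link
small. The outside molecules obtained from different blocks are different. Indeed,
molecules from different centres are at least three steps apart on the path
$c_0,\dots,c_m$, so by (i) they have no common neighbour.

We have obtained an embedding of an enlarged diagram with at most $2m$ links. All its links
are active, and its $h$ small links are marked. The parent of each small link lies in the
same block or on the added path. Given $(\Ob,t,t',r)$, the probability of this event is at
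most the product of $\beta(t',r)$ over the small links and $2\psi$ over the others. Thus
Lemma~\ref{letree} applies, with $t'$ in place of $t$. Summing over the possible
enlargements costs a factor
\[
3+(2+n_{4j-2}+n_{4j-1})\sum_{n'\ge0}q^{n'}\le C(2+n_{4j-2})(2+n_{4j-1})
\]
for block $j$. So Case 1 contributes at most $C^{m+1}\ep^h\Gamma$ to $\langle I\rangle$.

\smallskip
\emph{Case 2: no block of $\mathcal J$ is touched.} Let $A$ be the set of the $2h$ molecules
in the centres of these blocks. By (ii) they are interior. In this case we restrict
$\langle.\rangle$ to embeddings with $0\notin A$. Let $e^A_c:=e_c1_{\{c\in A\}}$ and
\[
\rho^\pm:=G(t'\pm e^A)/G(t'),
\]
where $G(t')>0$ almost surely. If $A$ consists of interior molecules, the shifts $\pm e^A$
do not change the indicators in \eqref{defG}, because $4\de\le1$. A link $ij$ with an end
in $A$ contributes to $\rho^+\rho^-$ the factor
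$\exp(2\ph_{ij}(s)-\ph_{ij}(s+x)-\ph_{ij}(s-x))$, with $s$ and $x$ as in the definition of
$\beta_{ij}$. This factor is at least $1-\beta_{ij}$. Hence the conditional probability
that no marked link has an end in $A$ is
\[
\prod_{ij\text{ with an end in }A}(1-\beta_{ij})\le1\wedge(\rho^+\rho^-)\le(\rho^+\rho^-)^{1/2}.
\]
If there is no such marked link, the central links of the blocks in $\mathcal J$ can only be
active by being open. Let $P(t,t')$ be the product of $\alpha(t,t')$ over these $h$ links
and of $2\psi$ over the other links of the diagram. Let $P_0\ge P(t,t')$ be the product of
$2\psi$ over all its links. By the Cauchy--Schwarz inequality, Case 2 contributes at most
\begin{equation}\label{cs}
\big\langle P(t,t')(\rho^+\rho^-)^{1/2}\big\rangle
\le\big\langle P(t,t')\rho^+\big\rangle^{1/2}\big\langle P_0\,\rho^-\big\rangle^{1/2}.
\end{equation}

For the first factor fix $\Ob$, $t$ and the embedding. The density of $(t',r)$ is
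$G(t')\prod_cp(t'_c)p(r_c)$ divided by a normalizing constant. We have
$G(t')\rho^+\le G(t'+e^A)$, and $t'+e^A$ is the vector $t'$ with its entries in $A$ replaced
by those of $r$. Moreover $P(t,t')$ depends on $t'$ only through the entries in $A$.
Exchanging the integration variables $t'_c$ and $r_c$ for $c\in A$ therefore gives
\[
\big\langle P(t,t')\rho^+\big\rangle\le\big\langle P(t,r)\big\rangle\le C^{m+1}\ep^h\Gamma,
\]
where we have used Lemma~\ref{letree} with the $h$ central links as the small ones.

For the second factor fix $k$, $B$, the outer particles, $t'$, $r$ and the embedding. The
particles $y'_i:=g_{t'_0-t'_{c(i)}}\eta_i$ $(i\le k)$ then have a density proportional to
$F_B$. Let $T$ be the measure preserving map that applies $g_{e_c}$ to all particles of each
molecule $c\in A$. Then $\rho^-=F_B(Ty')/F_B(y')$, and the substitution $y'\mapsto Ty'$ shows
that
\[
\big\langle P_0\,\rho^-\big\rangle\le\E\sum_{\text{embeddings}}(\omega P_0)(T^{-1}\eta).
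\]
We apply Lemma~\ref{leembed} with $t'$ in place of $t$. In the resulting integral we remove
$T^{-1}$ by a substitution. This leaves the factors $\tu$ unchanged, since each group is
moved as a whole. What remains is the integral estimated in the proof of Lemma~\ref{letree},
with no small links. So $\langle P_0\,\rho^-\rangle\le C^{m+1}\Gamma$. Together with
\eqref{cs} and Case~1, this proves \eqref{claim}.

\smallskip
\emph{Summation.} The square $(1+|d_{c_0}d_{c_m}|)^2$ is at most $C$ times
$1+w_{c_0}^4+w_{c_m}^4+(w'_{c_0})^4+(w'_{c_m})^4$. Each of these terms involves only one of
$t$ and $t'$. Hence \eqref{envelope} and Lemma~\ref{letree} give
$\langle I(1+|d_{c_0}d_{c_m}|)^2\rangle\le C_\de C^{m+1}\Gamma$. By \eqref{claim} and the
Cauchy--Schwarz inequality,
\[
\big\langle I(1+|d_{c_0}d_{c_m}|)\big\rangle\le C_\de C^{m+1}\ep^{h/4}\,\Gamma.
\]
For a chain from $i$ to $j$, the quantity $(|\eta_i-\eta_j|\wedge R)^2$ is at most the number
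of edges times the sum of $(|\eta_\nu-\eta_{\nu'}|\wedge R)^2$ over its edges $\nu\nu'$. The
number of edges is at most $\prod_l(2+n_l)$. We sum over the distinguished edge, over
$n_0,\dots,n_m$ and over $m$, and use $h\ge m/8-2$. The expectation in Lemma~\ref{lechain}
is thus at most
\[
C_\de L(R)\sum_{m\ge0}\ep^{m/32-1/2}\Big(C\sum_{n\ge0}(2+n)^3q^n\Big)^{m+1}.
\]
The expression in brackets is finite and does not depend on $\de$. Since $\ep(\de)\to0$, the
series converges for all small $\de$. This proves Lemma~\ref{lechain}.

\section{Proof of Theorem~\ref{thsharp}}\label{secsharp}

We construct a magnetized state of a continuum rotator model and twist its spins into a
helix. The magnetization comes from the lattice result of H.~Kunz and C.-E.~Pfister
\cite{KP}. Empty cells are handled by the argument behind Wells' inequality \cite{BLP}, which
P.~Dario and C.~Garban \cite{DG} applied to diluted rotator models.

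\subsection{Two facts on plane rotators}

Let $S:=\R/2\pi\Z$. Call a function of finitely many spins \emph{ferromagnetic} if it is a
linear combination, with nonnegative coefficients, of terms $\cos\si_x$ and
$\cos(\si_x-\si_{x'})$. J.~Ginibre \cite{Gi} showed that for ferromagnetic $f_1,\dots,f_m$
and any choice of signs
\begin{equation}\label{ginibre}
\iint\prod_{l=1}^m\big(f_l(\si)\pm f_l(\si')\big)\,d\si\,d\si'\ge0.
\end{equation}
Consequently, under a weight $e^H$ with $H$ ferromagnetic, the mean of $\cos\si_x$ is
nonnegative and increasing in the coefficients of $H$.

We may assume that $2<\gamma<4$. By \cite{KP}, the rotator model on $\Z^2$ with couplings
$\beta_0|x-x'|_2^{-\gamma}$ has a spontaneous magnetization $m^*>0$ if $\beta_0$ is large. We
fix such a $\beta_0$. By the monotonicity just stated, the mean of $\cos\si_0$ in any finite
box around the origin, with all outside spins equal to $0$, is at least $m^*$.

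\subsection{A magnetized Gibbs measure}

Let $U_0(y_1,y_2):=\infty$ if $|x_1-x_2|_2\le1/4$, and otherwise
\[
U_0(y_1,y_2):=-4^{\gamma+1}\beta_0\,(1+|x_1-x_2|_2)^{-\gamma}\cos(\si_1-\si_2).
\]
Because of the hard core and $\gamma>2$, this potential is superstable and lower regular. Set
$J_{xx'}:=4\beta_0|x-x'|_2^{-\gamma}$ for distinct $x,x'\in\Z^2$, and let
$z\ge16\exp(\sum_{x\ne0}J_{0x})$. Let $\mu_n$ be the conditional Gibbs distribution for $U_0$
in $\La_{n+1/2}$, where the boundary condition has a particle of spin $0$ at each point of
$\Z^2$ outside the box. Given the positions, the spins have a ferromagnetic weight. So
\[
m_n(\La):=\int\mu_n(dY)\sum_{(x,\si)\in Y_\La}\cos\si\ge0
\]
for all bounded $\La$. Let $\Gamma_x:=x+[-1/2,1/2[^2$. We claim that $m_n(\Gamma_0)\ge m^*$.

For $x\in\Z^2$ let $\zeta_x$ be the indicator that $\Gamma_x$ is occupied. If $\Gamma_x$ is
empty, a particle can be inserted anywhere in $x+[-1/8,1/8]^2$. By Jensen's inequality this
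does not decrease the integral over the spins. So, given all positions outside $\Gamma_x$, the
probability of $\zeta_x=1$ is at least $p_0:=z/(16+z)$. Thus inside the box $\zeta$ dominates
an independent Bernoulli field with parameter $p_0$.

For $\zeta\in[0,1]^{\Z^2}$ with $\zeta=1$ outside the box, let $M(\zeta)$ be the mean of
$\cos\si_0$ in the lattice model with couplings $J_{xx'}\zeta_x\zeta_{x'}$ and outside spins
$0$. The function $M$ is increasing, and it vanishes if $\zeta_0=0$. The coupling of two
particles in different cells $\Gamma_x$ and $\Gamma_{x'}$ is at least $J_{xx'}$. We keep one
particle in each occupied cell and use monotonicity in the couplings. It follows that
$m_n(\Gamma_0)$ is at least the mean of $M$ under the Bernoulli field.

Now fix all $\zeta_{x'}\in[0,1]$ except for one variable $\zeta_x=u$ in the box. The weight is
$e^{H+uH_x}$ with $H$ and $H_x$ ferromagnetic. Let $Z_u$ be the partition function and $M_u$
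the value of $M$. With primes denoting a second copy of the spins, $Z_uZ_{1/2}(M_u-M_{1/2})$
equals
\[
\iint(\cos\si_0-\cos\si'_0)\,
e^{H+H'+\frac{2u+1}4(H_x+H'_x)+\frac{2u-1}4(H_x-H'_x)}\,d\si\,d\si'.
\]
We add these expressions for $u=1$ and $u=0$ and expand the exponentials. Since
$(3/4)^i(1/4)^j+(1/4)^i(-1/4)^j\ge0$ for all $i,j\ge0$, \eqref{ginibre} gives
\[
Z_1(M_1-M_{1/2})\ge Z_0(M_{1/2}-M_0).
\]
We have $M_1\ge M_{1/2}$, and $Z_1/Z_0\le z/16=p_0/(1-p_0)$ by the choice of $z$. Hence
$p_0M_1+(1-p_0)M_0\ge M_{1/2}$. So the Bernoulli variables can be replaced by $1/2$, one after
the other, without increasing the mean of $M$. The resulting couplings are at least
$J_{xx'}/4$, which proves the claim.

Because of the hard core and $\gamma>2$, the number of particles in a bounded set and their
energy are uniformly bounded. So the restrictions of $\mu_n$ to a bounded set have uniformly
bounded densities with respect to the Poisson process, for $n$ large. A subsequence therefore
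converges on all bounded local functions to a measure $\mu_0$. This measure is supported on
configurations that respect the hard core, and these are tempered. On such configurations the
conditional Gibbs expectation of a bounded local function is a uniform limit of local
functions. Thus $\mu_0$ is a Gibbs measure for $U_0$. Its magnetization $m(\La)$ is
nonnegative for all bounded $\La$, and $m(\Gamma_0)\ge m^*$.

\subsection{Twisting the spins}

Let $\vec e:=(1,0)$ and $\Theta(x,\si):=(x,\si+x\cdot\vec e)$, and define
$U(y_1,y_2):=U_0(\Theta^{-1}y_1,\Theta^{-1}y_2)$. This replaces $\cos(\si_1-\si_2)$ by
$\cos(\si_1-\si_2-(x_1-x_2)\cdot\vec e)$. So $U$ is translation-invariant and has the other
properties stated in the theorem. As $\Theta$ preserves $dy$ and the positions,
$\mu:=\mu_0\circ\Theta^{-1}$ is a tempered Gibbs measure for $U$, and
\[
\int\mu(dY)\sum_{(x,\si)\in Y_\La}\cos(\si-x\cdot\vec e)=m(\La).
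\]
If $\mu$ were invariant under the translation by $\pi\vec e$, we would get
$m(\Gamma_0+\pi\vec e)=-m(\Gamma_0)<0$. This contradiction proves Theorem~\ref{thsharp}.

\end{document}
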